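# A short proof of convergence of iterative I-projections on a general probability space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya (2006) gave a convergence theorem for Dykstra's algorithm, which computes the I-projection of a probability measure onto an intersection of variation-closed convex sets. We give a short, self-contained proof. The idea is to estimate the entropy of the pointwise minimum of the densities in one cycle, instead of the entropy of an iterate. The proof needs neither his Assumption B nor uniform integrability of the dual variables.

## 1. Introduction

### Previous results

On a finite space, Csiszár [7] proved that cyclic I-projections onto linear families converge to the I-projection onto their intersection. Dykstra [8] introduced the correction needed for convex sets and proved convergence under a boundedness condition, which Winkler [15] removed. Bhattacharya and Dykstra [4] gave the dual interpretation. Extensions to Bregman distances are due to Censor and Reich [6] and Bauschke and Lewis [1] in finite dimensions, and to Pinto and Pischke [12] in certain infinite-dimensional spaces.

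For arbitrary variation-closed convex sets on a general probability space, the result is Theorem 3.1 of Bhattacharya [2]. I know of no other proof in this generality. Linear constraints have been treated, under regularity assumptions, by Rüschendorf [13], Nutz and Wiesel [11], Eckstein and Lakhal [9], Jiang et al. [10], and Shi and Estep [14]. The recent direct proof in [14], for example, treats pushforward constraints and assumes bounded updates and uniformly integrable potentials.

### What is new

The proof in [2] uses six lemmas and two imported duality theorems. It computes the normalising constants of the algorithm, bounds the entropy of the iterates, proves asymptotic complementary slackness, and takes weak limits of both primal and dual variables. Its delicate point is the limit in [2, (3.16)], where unbounded dual variables are integrated against differences of densities that are only known to be small in $L^1$.

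We replace this by one estimate, (8) below, which follows from $x\le e^x$, and one weak limit of nonnegative functions. Two of the three regularity hypotheses of [2] then become unnecessary.

The one-step duality lemma of Section 3 goes back to [3], and the monotonicity inequalities of Step 1 go back to [8, 2]. Both are proved here. No result of those papers is assumed.

## 2. The theorem

Let $(\Omega,\mathcal F,Q)$ be a probability space. All integrals are with respect to $Q$, functions are identified a.e., and $\|\cdot\|$ is the norm of $L^1(Q)$. A *density* is a function $v\ge0$ with $\int v=1$. For a density $v$ and integrable $r,s\ge0$, put
$$
I(v|s)=\int v\ln\frac vs,\qquad H(r)=\int r\ln r .
$$

Only measures absolutely continuous with respect to $Q$ play a role. We therefore represent a variation-closed convex set of probability measures by the $L^1$-closed convex set of densities that it contains. Let $C_1,\dots,C_t$ be such sets. Put
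$$
C=\bigcap_{i=1}^tC_i,\qquad C_{\rm fin}=\{v\in C:H(v)<\infty\},
$$
and assume, as in [2], that $C_{\rm fin}\neq\emptyset$.

The dual cone of a set $D$ of densities is
$$
D^\oplus=\Big\{y:\Omega\to[-\infty,\infty]\text{ measurable}:\ \int vy\ge0\text{ for all }v\in D\Big\}.
$$
Here $\int vy$ may be $+\infty$, but the negative part of $vy$ must be integrable.

We number step $i$ of cycle $n$ by $k=(n-1)t+i$, extend $C_k$ periodically, and write $W_k=\{k-t+1,\dots,k\}$.

**Primal algorithm.** Start with $p_0=1$ and $u_k=0$ for $k\le0$. For $k\ge1$, set
$$
s_k=p_{k-1}e^{-u_{k-t}},\qquad p_k=\operatorname*{argmin}_{v\in C_k}I(v|s_k),\qquad u_k=\ln\frac{p_k}{s_k}. \tag{1}
$$
This is [2, (3.1)], with $p_k=dP_{n,i}/dQ$ and $s_k=dS_{n,i}/dQ$.

**Dual algorithm.** Start with $y_k=0$ for $k\le0$. For $k\geq1$,
$$
y_k\ \text{ minimises }\ \int\exp(y+y_{k-1}+\dots+y_{k-t+1})\ \text{ over }y\in C_k^\oplus. \tag{2}
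$$

The regularity hypotheses of [2, Theorem 3.1] are:

- **(A)** $M:=\sup_k\int s_k<\infty$;
- **(B)** $\sup_k\int p_k\ln s_k<\infty$;
- **(U)** the dual solutions $y_k$ are uniformly integrable.

We drop (B). From (U) we keep only that the $y_k$ exist and are finite a.e.

The dual problem for $C$ is to minimise $\int e^y$ over the closure $\Gamma$ of $C_1^\oplus+\dots+C_t^\oplus$ [2, Section 3]. No topology is specified there. We take $\Gamma$ to be the set of $y$ for which $e^y$ is an $L^1$-limit of functions $e^{z_1+\dots+z_t}$ with $z_i\in C_i^\oplus$.

**Theorem.** *Suppose that the dual solutions $y_k$ exist and are finite a.e., and that* (A) *holds. Then all projections in* (1) *exist, $H$ has a unique minimiser $p^*$ on $C$, and:*

1. *$I(p^*|p_k)\to0$ and $\|p_k-p^*\|\to0$. In particular, $p_k\to p^*$ weakly.*
2. *$\sum_{j\in W_k}I(p_j|s_j)$, for $k\ge t$, increases to $H(p^*)$.*
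3. *The function $y^*=\ln p^*-H(p^*)$ satisfies $p^*=e^{y^*}/\int e^{y^*}$. It is the unique minimiser of $\int e^y$ over $\Gamma$, and also over $C_{\rm fin}^\oplus$. It is the unique minimiser over $C^\oplus$ whenever that infimum is attained.*

These statements give the three conclusions of [2, Theorem 3.1]. One clarification is needed: [2] also writes the dual region as $C^\oplus$, identifying it with the closure of the sum. For $C^\oplus$ itself, the proviso in part 3 cannot be removed, even under (A), (B) and (U). Section 5 gives a counterexample.

Besides Fatou's lemma, the proof uses three textbook facts.

- **Pinsker's inequality.** For densities, $I(v|p)\ge\frac12\|v-p\|^2$.
- **Hahn–Banach.** A point outside a closed convex subset of $L^1$ is strictly separated from it by a bounded function. In particular, such a set is weakly closed.
- **Weak compactness.** Each set $\{r\ge0:H(r)\le b\}$ is weakly sequentially compact in $L^1$. Indeed, it is convex, closed by Fatou's lemma, and uniformly integrable, so the Dunford–Pettis theorem applies.

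## 3. One step of the algorithm

The following lemma matches (1) with (2).

**Lemma.** *Let $s>0$ be integrable and let $D$ be a nonempty closed convex set of densities. Suppose that $y$ minimises $\int e^ys$ over $D^\oplus$, with minimum $Z$. Then $p=e^ys/Z$ is the unique minimiser of $I(\cdot|s)$ on $D$, and $I(p|s)=-\ln Z$.*

*Proof.* Since $0\in D^\oplus$, we have $Z<\infty$. Since $y>-\infty$ on $\{v>0\}$ for each $v\in D$, we have $Z>0$.

Suppose that $p\notin D$. Separating $p$ from $D$ and subtracting a constant gives a bounded $h\in D^\oplus$ with $\int ph<0$. For small $\tau>0$, the function $y+\tau h\in D^\oplus$ then has value $Z\int pe^{\tau h}<Z$, a contradiction. Hence $p\in D$, and so $\int py\ge0$.

For $\frac12\le\tau<1$ we have $\tau y\in D^\oplus$. Convexity of the exponential gives
$$
(1-\tau)\int ye^{\tau y}s\le\int e^ys-\int e^{\tau y}s\le0 .
$$
Since $ye^{\tau y}\ge-1$, Fatou's lemma as $\tau\uparrow1$ gives $\int py\le0$. Thus $\int py=0$. Finally, for $v\in D$,
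$$
I(v|s)=I(v|p)+\int vy-\ln Z\ge-\ln Z,
$$
with equality exactly when $v=p$. ∎

Put $c_k=I(p_k|s_k)$ for $k\geq1$ and $c_k=0$ for $k\le0$. By induction, $p_k$ exists, $c_k$ is finite, $u_k=y_k+c_k$, and
$$
\ln p_k=\sum_{j\in W_k}u_j. \tag{3}
$$
Indeed, if these statements hold before step $k$, then $\ln s_k=u_{k-1}+\dots+u_{k-t+1}$. So $s_k$ is a positive constant multiple of the weight in (2), and it is integrable by (A). The lemma gives the statements at step $k$.

Since $y_k\in C_k^\oplus$, we obtain
$$
\int p_ku_k=c_k,\qquad \int vu_k\ge c_k\quad\text{for all }v\in C_k. \tag{4}
$$
The inequality also holds, trivially, for $k\le0$.

## 4. Proof of the theorem

Put $d_k=\sum_{j\in W_k}c_j$.

**Step 1: monotonicity.** By (1), $u_k=\ln(p_k/p_{k-1})+u_{k-t}$. Integrate against $p_k\in C_{k-t}$ and use (4):
$$
d_k-d_{k-1}=c_k-c_{k-t}\ge I(p_k|p_{k-1})\ge\tfrac12\|p_k-p_{k-1}\|^2. \tag{5}
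$$
For $v\in C$, (3) and (4) give
$$
H(v)=I(v|p_k)+\sum_{j\in W_k}\int vu_j\ \ge\ I(v|p_k)+d_k. \tag{6}
$$
All these integrands have integrable negative parts, so the integrals may be added. It follows that
$$
d_k\uparrow d\le\inf_CH<\infty,\qquad \sum_k\|p_k-p_{k-1}\|^2<\infty. \tag{7}
$$
In view of (6), convergence will follow once we find $p^*\in C$ with $H(p^*)\le d$.

**Step 2: the minimum over a cycle.** For $k\ge t$, let
$$
r_k=\min_{j\in W_k}p_j,\qquad \varepsilon_k=1-\int r_k .
$$
Then $\|p_j-r_k\|=\varepsilon_k$ for every $j\in W_k$. Also $p_k-r_k\le\sum_{j\in W_k}|p_j-p_{j-1}|$, so $\varepsilon_k\to0$ by (7).

Fix $a>0$ and $j\in W_k$. The inequality $x\le e^x$ gives $-u_j\le a+e^{-a}e^{-u_j}$. Multiply by $p_j-r_k$, which lies between $0$ and $p_j$, and integrate. Since $p_je^{-u_j}=s_j$, we get
$$
\int r_ku_j-c_j=-\int(p_j-r_k)u_j\le a\varepsilon_k+Me^{-a}.
$$
These integrals are finite because $p_ju_j$ is integrable. Now sum over $j\in W_k$, and use $r_k\le p_k$ and (3):
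$$
H(r_k)\le\int r_k\ln p_k=\sum_{j\in W_k}\int r_ku_j\le d_k+t\big(a\varepsilon_k+Me^{-a}\big). \tag{8}
$$
Letting $k\to\infty$ and then $a\to\infty$ yields $\limsup_kH(r_k)\le d$.

**Step 3: convergence.** By weak compactness of the sublevel sets of $H$, a subsequence of $(r_k)$ converges weakly to some $p^*$ with $H(p^*)\le d$. Each $r_k$ lies within $\varepsilon_k$ of every $C_i$, and every $C_i$ is weakly closed. Hence $p^*\in C$.

By (7), $H(p^*)=d=\min_CH$, which proves part 2. Taking $v=p^*$ in (6) gives, for the whole sequence,
$$
\tfrac12\|p^*-p_k\|^2\le I(p^*|p_k)\le d-d_k\longrightarrow0 .
$$
This proves part 1. The same estimate holds for every minimiser of $H$ on $C$, so $p^*$ is unique.

**Step 4: the dual solution.** By (3),
$$
\exp\sum_{j\in W_k}y_j=e^{-d_k}p_k\longrightarrow e^{-d}p^*=e^{y^*}\quad\text{in }L^1 .
$$
So $y^*\in\Gamma$, $\int e^{y^*}=e^{-d}$, and $p^*=e^{y^*}/\int e^{y^*}$.

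Next we check that $\Gamma\subset C_{\rm fin}^\oplus$. For $v\in C_{\rm fin}$ and integrable $e^y$, the condition $\int vy\ge0$ is equivalent to $I(v|e^y)\le H(v)$. It holds for $y=z_1+\dots+z_t$ with $z_i\in C_i^\oplus$. It survives $L^1$-limits of $s=e^y$, by Fatou's lemma applied to $v\ln(v/s)-v+s\ge0$ along an a.e. convergent subsequence.

Now let $y\in C_{\rm fin}^\oplus$ with $Z=\int e^y<\infty$. Since $p^*\in C_{\rm fin}$, we have $Z>0$ and
$$
d=H(p^*)=I(p^*|e^y/Z)+\int p^*y-\ln Z\ge-\ln Z .
$$
Thus $Z\ge e^{-d}$, and equality forces $e^y=e^{-d}p^*$. Hence $y^*$ is the unique minimiser over both $C_{\rm fin}^\oplus$ and $\Gamma$.

Finally, if $y$ minimises $\int e^y$ over $C^\oplus$, the lemma with $s=1$ and $D=C$ gives $y=\ln p^*-H(p^*)=y^*$. This proves part 3. ∎

## 5. Two complements

Neither complement is needed for the proof above.

### Assumption (A) can be weakened

*The theorem remains true if* (A) *is replaced by $\int s_k\le e^{K\sqrt k}$ for some constant $K\ge0$.*

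Outside Step 2, we used only that each $s_k$ is integrable. By (7), $\sum_k\varepsilon_k^2<\infty$, so $\sqrt k\,\varepsilon_k\to0$ along a subsequence. Apply (8) with $e^{K\sqrt k}$ in place of $M$ and with $a=(K+1)\sqrt k$:
$$
H(r_k)\le d+t\big((K+1)\sqrt k\,\varepsilon_k+e^{-\sqrt k}\big).
$$
Thus $\liminf_kH(r_k)\le d$, which is all that Step 3 needs. This use of square summability follows an idea of Boyle and Dykstra [5].

### The proviso concerning $C^\oplus$ is necessary

The cone $C^\oplus$ also tests densities of infinite entropy, which the primal problem ignores. We give an example in which (A), (B) and (U) hold, but no minimiser $y$ over $C^\oplus$ satisfies $p^*=e^y/\int e^y$.

Let $Q$ be the standard Gaussian measure on $\mathbb R^3$, and let $t=2$. Among densities $v$ with $\int|x|^2v\le5$, define $B_1$ and $B_2$ by conditions on the mean $m=\int xv$:
$$
B_1:\ m_1+m_2+m_3=1,\qquad B_2:\ m_1=1,\ m_2=0 .
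$$
Both sets are convex, and the second-moment bound makes them closed. Let $w$ be the $Q$-density of $G+T\,(0,-1,2)$, where $G\sim Q$ and $T\ge0$ is an independent random variable with infinite mean. Put $C_i=\operatorname{conv}(B_i\cup\{w\})$. These sets are closed because each $B_i$ is closed and bounded. Both contain the density $e^{x_1-1/2}$, whose entropy is $\frac12$.

With $\lambda_n=\frac13(\frac23)^{n-1}$, define
$$
y_{2n-1}=\lambda_n(x_1+x_2+x_3-1),\qquad y_{2n}=(1-\lambda_n)(x_1-1)-\lambda_nx_2 .
$$
Index $B_k$ periodically. Each $y_k$ has integral $0$ against every member of $B_k$ and integral $+\infty$ against $w$. So $y_k\in C_k^\oplus$.

Let $p_k$ be the density proportional to $e^{y_k+y_{k-1}}$. It defines a Gaussian law with identity covariance and mean
$$
(\tfrac13,\tfrac13,\tfrac13)\ \ (k=1),\qquad (1,0,\lambda_n)\ \ (k=2n),\qquad \big(1-\tfrac{\lambda_n}3,-\tfrac{\lambda_n}3,\tfrac{2\lambda_n}3\big)\ \ (k=2n+1).
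$$
Hence $p_k\in B_k$. Jensen's inequality gives $\int p_ke^{y-y_k}\ge1$ for every $y\in C_k^\oplus$. So the $y_k$ solve (2), and by Section 3 the $p_k$ are the primal iterates. Here each $s_k=e^{y_{k-1}+c_{k-1}}$ is integrable because its logarithm is affine.

Step 1 gives $0\le c_k\le d_k\le\frac12$. Thus $y_k$ and $\ln s_k$ are affine with uniformly bounded coefficients, and (A), (B) and (U) all hold. The limit is $p^*=e^{x_1-1/2}$.

Suppose that $y\in C^\oplus$ and $e^y/\int e^y=p^*$. Then $y=x_1+b$ for a constant $b$, and $b=\int wy\ge0$. Therefore $\int e^y\ge e^{1/2}$, whereas $0\in C^\oplus$ has value $1$. So $y$ is not a minimiser.

## References

1. H. H. Bauschke and A. S. Lewis, Dykstra's algorithm with Bregman projections: a convergence proof, *Optimization* 48 (2000).
2. B. Bhattacharya, An iterative procedure for general probability measures to obtain I-projections onto intersections of convex sets, *Ann. Statist.* 34 (2006), 878–902; arXiv:math/0607032.
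3. B. Bhattacharya and R. L. Dykstra, A general duality approach to I-projections, *J. Statist. Plann. Inference* 47 (1995).
4. B. Bhattacharya and R. L. Dykstra, A Fenchel duality aspect of iterative I-projection procedures, *Ann. Inst. Statist. Math.* 49 (1997).
5. J. P. Boyle and R. L. Dykstra, A method for finding projections onto the intersection of convex sets in Hilbert spaces, in *Advances in Order Restricted Statistical Inference*, Lecture Notes in Statistics 37, Springer, 1986.
6. Y. Censor and S. Reich, The Dykstra algorithm with Bregman projections, *Commun. Appl. Anal.* 2 (1998).
7. I. Csiszár, I-divergence geometry of probability distributions and minimization problems, *Ann. Probab.* 3 (1975), 146–158.
8. R. L. Dykstra, An iterative procedure for obtaining I-projections onto the intersection of convex sets, *Ann. Probab.* 13 (1985), 975–984.
9. S. Eckstein and A. Lakhal, Exponential convergence of general iterative proportional fitting procedures, arXiv:2502.20264.
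10. T. Jiang, T. Butler, T. Wildey, T. Kutta and H. Wang, Iterative data-consistent inversion with multiple push-forward constraints, arXiv:2603.00033, revised November 2026.
11. M. Nutz and J. Wiesel, Stability of Schrödinger potentials and convergence of Sinkhorn's algorithm, arXiv:2201.10059.
12. P. Pinto and N. Pischke, On Dykstra's algorithm with Bregman projections, Oberwolfach Preprints 2024-04.
13. L. Rüschendorf, Convergence of the iterative proportional fitting procedure, *Ann. Statist.* 23 (1995), 1160–1174.
14. H. Shi and D. Estep, An iterative procedure for statistical calibration, arXiv:2611.33561.
15. W. E. Winkler, On Dykstra's iterative fitting procedure, *Ann. Probab.* 18 (1990).
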